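# Switched networks with maximum weight policies and no back-pressure: Stability, heavy traffic and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multihop switched networks in which the scheduler picks a schedule of maximum weight, and the weight of a queue depends on that queue alone. There are two classical weights, and they turn out to behave in opposite ways.

Suppose first that the weight is the time the head-of-line packet has spent in its present queue. We show that the network is then stable at every subcritical load, for any schedules and any routes, with first-in first-out queues and no knowledge of routes or rates. For this policy we also prove state space collapse and a heavy traffic limit theorem, without complete resource pooling.

Suppose instead that the weight is the queue size, or a positive rational power of it. We show that stability is then algorithmically undecidable, even with Poisson arrivals, routes of at most two hops and a fixed number of stations.

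## 1. Introduction.

In a switched network, time is slotted and only certain combinations of queues, called schedules, can be served together. A maximum weight policy gives each queue a weight and picks the heaviest schedule. When packets travel over several hops, the standard theory uses the back-pressure weights of Tassiulas and Ephremides [25], which compare each queue with the next one on the route. Shah and Wischik [23] proved multiplicative state space collapse for these policies without assuming complete resource pooling. They left the diffusion limit open, and they ended by asking whether such an analysis is possible for policies that are simpler to implement.

Back-pressure needs a separate queue for each route or destination, and it needs the state of downstream queues. It is far simpler to keep one first-in first-out (FIFO) queue per link and to run a single-hop rule unchanged. The two classical single-hop rules weight a queue by its size, or by the waiting time of its oldest packet; the second is called *oldest cell first* (OCF). On a single hop both are stable at every subcritical load. This paper determines what happens to them in a network.

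1. OCF is stable in every subcritical multihop switched network (Theorem 5.2). Waiting times are measured at the present queue only.
2. In heavy traffic, OCF exhibits state space collapse, and its waiting times converge to a reflecting Brownian motion in a polyhedral cone (Theorem 6.2). Any number of resources may be critically loaded.
3. With queue-size weights, no algorithm can decide whether a given subcritical network is stable (Theorem 7.1).

Section 2 specifies the model and Section 3 discusses earlier work. Section 4 gives the fluid model for OCF. In Section 5 we find an entropy function for it, one of whose terms is the maximum weight, and deduce stability. Section 6 treats heavy traffic. Section 7 treats queue-size weights, using a construction given in the Appendix.

**Notation.** We write $|x|=\max_i|x_i|$ and $[x]^+=\max(x,0)$, taken componentwise. The convex hull of $\mathcal S$ is $\langle\mathcal S\rangle$. Statements about derivatives hold at almost every time. Processes in slotted time are extended to real times by rounding down. Constants $C$ and $c$ are positive, depend only on the network, and may change from line to line.

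## 2. Switched network model.

### 2.1. Queueing dynamics.

There are $N$ queues and a finite set $\mathcal C$ of packet classes. Class $k$ waits in queue $n(k)$. Every queue holds at least one class and is served in FIFO order. Let $B_{nk}=1_{\{n(k)=n\}}$.

The routing matrix has $R_{kl}=1$ if a served packet of class $k$ becomes class $l$, and $R_{kl}=0$ otherwise. Each row has at most one nonzero entry, and a zero row means that the packet leaves. No packet takes the same class twice, so $\vec R=(I-R^{\mathsf T})^{-1}$ exists. A packet may, however, revisit a queue. With one class per queue this is the multihop model of [23], with work measured in packets.

The set of schedules $\mathcal S\subset\mathbb Z_+^N$ is finite. In slot $\tau$ a schedule $\pi$ is chosen, and the first $\pi_n$ packets of queue $n$ are served, or all of them if there are fewer. Routed packets and exogenous arrivals then join their queues, in some fixed order, and receive the time stamp $\tau$.

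Let $Q_k(\tau)$ be the number of class $k$ packets at the start of slot $\tau$. Let $W_n(\tau)$ be $\tau$ minus the stamp of the first packet in queue $n$, with $W_n(\tau)=0$ if the queue is empty.

### 2.2. Scheduling policy.

The *OCF policy* chooses $\pi\in\mathcal S$ to maximize $\pi\cdot W(\tau)$.

For $\alpha>0$, the *plain MW-$\alpha$ policy* maximizes $\pi\cdot(BQ(\tau))^\alpha$, with the power taken componentwise. This is the single-hop MW-$\alpha$ rule of [23], used with no back-pressure term.

Ties are broken by any fixed rule, or at random.

### 2.3. Stochastic model.

Let $E_k(\tau)$ count the exogenous class $k$ arrivals before slot $\tau$. The increments of the vector $E$ are i.i.d., have finite mean $\lambda$, and equal zero with positive probability. The class rates are $\nu=\vec R\lambda$, which we assume are positive, and the queue loads are $\rho=B\nu$. Let
$$\Lambda=\{x\ge0:\ x\le\sigma\text{ for some }\sigma\in\langle\mathcal S\rangle\}.$$
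The network is *subcritical* if $(1+\varepsilon)\rho\in\Lambda$ for some $\varepsilon>0$. No policy can carry a load outside $\Lambda$.

The state $X(\tau)$ lists the packets in each queue, with their classes and waiting times. It is a countable Markov chain. Put $\|X\|=\sum_kQ_k+|W|$. The network is *stable* if, from every state, the mean time to the next visit to the empty state is finite.

### 2.4. Motivating examples.

In a network of input-queued switches, a schedule consists of one matching for each switch. OCF then decouples: each switch computes a maximum weight matching from its own time stamps, and the switches exchange no information.

A *station network* has one class per queue, and its queues are partitioned into stations. In each slot a station may pick one of its queues $n$ and offer it $\mu_n$ services. Under OCF it picks the largest $\mu_nW_n$, and under plain MW-$\alpha$ the largest $\mu_nQ_n^\alpha$. If all $\mu_n$ equal $1$, OCF is FIFO at each station.

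## 3. Related work.

McKeown et al. [18] proved that both weights stabilize a single input-queued switch. Andrews et al. [1] treated waiting-time weights in single-hop wireless systems.

For networks of switches, Andrews and Zhang [2] gave an unstable fluid example for queue-size weights, and a stable policy based on time since entry to the network. Bramson, D'Auria and Walton [8] proved that plain MW-1 can be transient at subcritical load. They restored stability in single-class networks by dividing each weight by the load $\rho_n$, which must then be known. Ji, Joo and Shroff [14] gave a delay-based back-pressure policy with per-flow queues.

The closest result to Theorem 5.2 is the stability of the proportional scheduler [7], which also needs only local information and FIFO queues. That policy solves a concave program over $\langle\mathcal S\rangle$ and then randomizes. We know of no earlier maximum weight policy with this guarantee. Our Lyapunov function combines two known ones: Bramson's entropy for FIFO networks of Kelly type [5], and the excess of the maximum weight over the weighted load, used in [8]. The new observation is that under OCF their first-order terms cancel.

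Stolyar [24] and Dai and Lin [9] proved heavy traffic limits for maximum weight policies under complete resource pooling. Without that condition, Kang and Williams [16] treated a single input-queued switch. Section 6 follows the method that Bramson [6] and Williams [26] developed for multiclass networks.

Gamarnik [11] proved that stability is undecidable for generalized priority policies. Gamarnik and Katz [12] did so for static priorities, in deterministic networks with a given initial state, some finite buffers and some zero service times. Their construction, like ours, uses the network of Rybko and Stolyar [22] as a component. Baeumer and Kresin [3] recently obtained undecidability in the presence of Poisson noise, for Hawkes processes.

To handle all initial states we use a recursion in the style of Hooper [13] and Kari and Ollinger [17]. Hooper's idea was brought to stability problems by Blondel et al. [4], where stacks are also encoded as real numbers. The device of splitting a stream among many parallel queues to lower its weight comes from [8].

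## 4. The fluid approximation.

Sections 4–6 concern OCF. Write $H(w)=\max_{\pi\in\mathcal S}\pi\cdot w$ and $S^{\max}=\max_{\pi\in\mathcal S}|\pi|$.

**Definition 4.1** (Fluid model solution). A fluid model solution consists of nonnegative functions $q,a,d,w$ on $[0,\infty)$ with the following properties.

(F1) Each $d_k$ is nondecreasing and $S^{\max}$-Lipschitz, $d(0)=0$, and
$$a(t)=\lambda t+R^{\mathsf T}d(t),\qquad q(t)=q(0)+a(t)-d(t).$$

(F2) Each $u_n(t)=t-w_n(t)$ is nondecreasing. For $n=n(k)$,
$$d_k(t)=q_k(0)+a_k(u_n(t))\ \text{ if }u_n(t)>0,\qquad d_k(t)\le q_k(0)\ \text{ otherwise}.$$

(F3) For almost every $t$ there is $\sigma(t)\in\langle\mathcal S\rangle$ such that $\sigma(t)\cdot w(t)=H(w(t))$, and $[B\dot d(t)]_n=\sigma_n(t)$ whenever $w_n(t)>0$.

The *size* of the solution is $\sum_kq_k(0)+|w(0)|$.

The waiting times $w$ may jump downward, because internal arrival streams can have gaps.

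**Lemma 4.2.** *Let $z_j\to\infty$. Take sample paths with $\|X^j(0)\|\le z_j$ and $E^j(z_jt)/z_j\to\lambda t$ locally uniformly. Then there is a fluid model solution of size at most $1$ such that, along a subsequence, $Q^j(z_j\cdot)/z_j\to q$ locally uniformly and $W^j(z_j\cdot)/z_j\to w$ pointwise. If $t_j\to t>0$, all limit points of $W^j(z_jt_j)/z_j$ lie between $w(t+)$ and $w(t-)$.*

*Proof.* Let $A_k$ and $D_k$ count all arrivals to and departures from class $k$. Let $S_\pi$ count the slots in which $\pi$ is used. The increments of $D$ and $S_\pi$ are bounded, so along a subsequence their scaled versions converge locally uniformly to Lipschitz functions $d$ and $s_\pi$. This gives (F1).

The process $U_n(\tau)=\tau-W_n(\tau)$ is nondecreasing. Helly's theorem gives pointwise convergence, and monotonicity gives the last claim of the lemma. By FIFO, $D_k(\tau)\le Q_k(0)$ if $U_n(\tau)<0$, and otherwise
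$$A_k(U_n(\tau))\le D_k(\tau)-Q_k(0)\le A_k(U_n(\tau)+1).$$
This gives (F2).

Let $t>0$ be a time at which $w$ is continuous and $d$ and $s$ are differentiable. By monotonicity of $U$, for large $j$ the scaled waiting times are close to $w(t)$ throughout a small interval around $t$. So only schedules with $\pi\cdot w(t)=H(w(t))$ are used in that interval. If service is wasted at queue $n$, then $W_n\le1$ in the next slot; hence none is wasted in the interval if $w_n(t)>0$. Thus (F3) holds with $\sigma=\sum_\pi\dot s_\pi\pi$. ∎

## 5. Fluid model behavior.

Assume that $\rho\in\Lambda$. Then $G(w)=H(w)-\rho\cdot w$ is nonnegative on $\mathbb R_+^N$. Define
$$\mathcal W=\{w\ge0:G(w)=0\},\qquad \Delta(q,w)=\max_k|q_k-\nu_kw_{n(k)}|+\operatorname{dist}(w,\mathcal W).$$
The set $\mathcal W$ is a polyhedral cone. In the language of [23], it is generated by the critically loaded virtual resources. It equals $\{0\}$ for a subcritical network.

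**Theorem 5.1** (Portmanteau theorem). *Every fluid model solution of size at most $1$ satisfies:*

(i) *$|q(t)|+|w(t)|\le C$ for all $t$;*

(ii) *$\Delta(q(t),w(t))\le Ce^{-ct}$ for all $t$;*

(iii) *if the network is subcritical, then $q(t)=0$ and $w(t)=0$ for all $t\ge C$.*

Before proving this we draw the first main conclusion.

**Theorem 5.2** (Stability of OCF). *Every subcritical switched network is stable under OCF.*

*Proof.* Lemma 4.2, part (iii) and the strong law give a constant $t_0$ with the following property. Starting from state $x$, the ratio $\|X(t_0\|x\|)\|/\|x\|$ tends to $0$ almost surely as $\|x\|\to\infty$.

These ratios are uniformly integrable, since $\|X(\tau)\|\le\|x\|+\tau+\sum_kE_k(\tau)$. So their means are at most $1/2$ outside a finite set of states. By the state-dependent form of Foster's criterion [19], this set is reached in mean time at most $C\|x\|$.

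Every slot that starts from a nonempty state serves a packet. A long enough run of slots without arrivals therefore empties the network, and stability follows. ∎

### 5.1. The entropy function.

Fix a fluid model solution. For class $k$, with $n=n(k)$, put
$$v_k=[u_n]^+,\qquad \theta_k=\dot u_n,\qquad m_k=[q_k(0)-d_k]^+,\qquad e_k=[d_k-q_k(0)]^+.$$
Thus $m_k$ is what remains of the initial content, and $e_k$ counts the other departures. By (F2), $e_k=a_k\circ v_k$. Also $\dot d_k=\dot e_k-\dot m_k$, and at almost every time one of these two terms vanishes.

Let $\ell_k(x)=x\log(x/\nu_k)-x$ and $\Phi_k=\ell_k+\nu_k$. On bounded sets, $\Phi_k(x)$ lies between two positive multiples of $(x-\nu_k)^2$. With $C_0=1+\max_k|\log(S^{\max}/\nu_k)|$, define
$$L(t)=H(w(t))+\sum_k\Big(\int_{v_k(t)}^t\ell_k(\dot a_k(s))\,ds+C_0m_k(t)\Big).$$
Since $t-v_k(t)\le w_{n(k)}(t)$,
$$L(t)\ \ge\ G(w(t))+\sum_k\Big(\int_{v_k(t)}^t\Phi_k(\dot a_k)+C_0m_k(t)\Big)\ \ge\ 0. \tag{1}$$
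The first inequality is an equality when all $u_n(t)>0$. If the size is at most $1$, then $L(0)\le C$.

**Lemma 5.3** (Change of variables). *For $s<t$, the map $v_k$ carries the measure $de_k$ on $[s,t]$ to the measure $da_k$ on $[v_k(s),v_k(t)]$. At almost every time with $\dot e_k>0$, we have $\dot e_k=\dot a_k(v_k)\,\theta_k$.*

*Proof.* For $x\in[v_k(s),v_k(t))$, let $y=\sup\{y'\le t:v_k(y')\le x\}$. Then $e_k\le a_k(x)$ to the left of $y$ and $e_k\ge a_k(x)$ to the right. By continuity $e_k(y)=a_k(x)$, which proves the first claim.

It follows that at $de_k$-almost every time, $v_k>0$ and $a_k$ is differentiable at $v_k$. The chain rule gives the second claim. ∎

**Lemma 5.4** (Entropy inequality). *Let $\psi(\theta)=\theta-1-\log\theta\ge0$. For $s<t$,*
$$L(t)+\sum_k\int_s^t\dot e_k\,\psi(\theta_k)\le L(s),$$
*where the integrand is zero when $\dot e_k=0$.*

*Proof.* Each $w_n(t)-t$ is nonincreasing, and hence so is $H(w(t))-H(\mathbf 1)t$. The increment of $H(w)$ is therefore at most the integral of its derivative.

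By (F3), the nonnegative function $H(w(\cdot))-\sigma(t)\cdot w(\cdot)$ vanishes at $t$. So that derivative is $\sigma\cdot\dot w$. Since $\dot w_n=0$ where $w_n=0$, we get
$$H(w(t))-H(w(s))\le\sum_k\int_s^t\dot d_k(1-\theta_k)\le\sum_k\int_s^t\big(\dot e_k(1-\theta_k)-\dot m_k\big). \tag{2}$$

Integrating $\log(\dot a_k/\nu_k)-1$ against the two measures of Lemma 5.3 gives
$$\int_{v_k(s)}^{v_k(t)}\ell_k(\dot a_k)=\int_s^t\big(\ell_k(\dot e_k)-\dot e_k\log\theta_k\big). \tag{3}$$

We have $\dot a_k=\lambda_k+\sum_lR_{lk}\dot d_l$ and $\nu_k=\lambda_k+\sum_lR_{lk}\nu_l$. Convexity of $x\log x-x+1$ then gives $\Phi_k(\dot a_k)\le\sum_lR_{lk}\Phi_l(\dot d_l)$. Summing over $k$,
$$\sum_k\ell_k(\dot a_k)\le\sum_k\ell_k(\dot d_k)\le\sum_k\big(\ell_k(\dot e_k)-(C_0-1)\dot m_k\big). \tag{4}$$

Add (2) to the integral of (4), and subtract (3) for each $k$. The result is the lemma. ∎

The next lemma turns entropy into control of the rates. Let
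$$b(t)=\sum_k\big([\dot d_k(t)-\nu_k]^+\big)^2.$$

**Lemma 5.5.** *For every $s\ge0$ we have $\int_s^\infty b\le CL(s)$. Moreover,*
$$1_{\{w(t)\notin\mathcal W\}}+|\dot d(t)-\nu|^2+|\dot a(t)-\nu|^2\le Cb(t). \tag{5}$$

*Proof.* Let $F_k=\int_s^\infty([\dot d_k-\nu_k]^+)^2$. Times with $\dot m_k\ne0$ contribute at most $Cm_k(s)$ to this integral. At times with $\dot e_k>\nu_k$, Lemma 5.3 gives
$$\dot e_k-\nu_k=\dot e_k\Big(1-\frac{\nu_k}{\dot a_k(v_k)}\Big)+\nu_k(\theta_k-1).$$
The left side is bounded, and $\min\{(\theta-1)^2,1\}\le C\psi(\theta)$. So at these times
$$(\dot e_k-\nu_k)^2\le C\dot e_k\big([\dot a_k(v_k)-\nu_k]^+\big)^2+C\dot e_k\psi(\theta_k).$$
Integrate, and use Lemmas 5.3 and 5.4 together with (1):
$$F_k\le CL(s)+C\int_{v_k(s)}^\infty([\dot a_k-\nu_k]^+)^2\le CL(s)+C\sum_lR_{lk}F_l.$$
Induction along the routes proves the first claim.

For (5), partition $\mathbb R_+^N$ into finitely many cells according to the support of $w$, the set of schedules maximizing $\pi\cdot w$, and whether $w\in\mathcal W$. Fix one point in each cell, and let $w^\circ$ be the point in the cell of $w(t)$. By (F3),
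$$\sum_k(\dot d_k-\nu_k)\,w^\circ_{n(k)}=G(w^\circ)\ge0.$$
If $w(t)\notin\mathcal W$, the right side is at least $c$, and so $b(t)\ge c$. The same identity gives $|\dot d_k-\nu_k|\le C\sqrt b$ whenever $w_{n(k)}(t)>0$.

If $w_{n(k)}(t)=0$, then $q_k(t)=0$ by (F2), so $\dot d_k=\dot a_k$. Since $\dot a-\nu=R^{\mathsf T}(\dot d-\nu)$, another induction along the routes completes the proof. ∎

### 5.2. Proof of Theorem 5.1.

*Part (iii).* Here $\mathcal W=\{0\}$, so Lemma 5.5 shows that $\{t:w(t)\ne0\}$ has measure at most $C$. At a time $t>0$ with $w(t)=0$ we have $L(t)=0$. From then on $G(w)=0$, by Lemma 5.4 and (1). Hence $w=0$, and $q=0$ by (F2).

*Parts (i) and (ii).* Lemma 5.5 and the Cauchy–Schwarz inequality give
$$|d(t)-\nu t|\le C\sqrt t,\qquad |q(t)-q(s)|\le C\sqrt{(t-s)L(s)}\quad\text{for }s\le t. \tag{6}$$
So there is a constant $s_0$ such that $d_k(t)>q_k(0)$ for all $k$ and all $t\ge s_0$. At such times $u_n>0$ and $q_k=\int_{u_n}^t\dot a_k$, where $n=n(k)$. By (1),
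$$|q_k-\nu_kw_n|\le C\sqrt{w_nL},\qquad\text{and hence}\qquad |w|\le C(|q|+L). \tag{7}$$

Take $s\ge s_0$, $z\ge\max\{|q(s)|,L(s),1\}$ and $K\ge1$. Put $s'=s+Kz$. By (6) and (7), $|w|\le C\sqrt Kz$ on $[s,s']$.

Now integrate the equality in (1) over $[s,s']$. By (5), $G(w)\le C|w|b$. Any given time lies in $[v_k(t),t]$ for a set of $t\in[s,s']$ of measure at most $C\sqrt Kz$. Therefore
$$KzL(s')\le\int_s^{s'}L\le C\sqrt Kz\Big(\int_s^{s'}b+\sum_k\int_{v_k(s)}^{s'}\Phi_k(\dot a_k)\Big)\le C\sqrt Kz\,L(s).$$
Fix $K$ so large that this gives $L(s')\le L(s)/4$.

Iterate from $s_0$ and a constant $z_0$, setting
$$s_{j+1}=s_j+Kz_j,\qquad z_{j+1}=z_j+C\sqrt{Kz_jL(s_j)}.$$
By (6), $|q|\le z_{j+1}$ on $[s_j,s_{j+1}]$. Since $\sqrt{z_{j+1}}\le\sqrt{z_j}+C2^{-j}$, the $z_j$ are bounded. Thus $q$ and $w$ are bounded after $s_0$, and $L(t)\le Ce^{-ct}$. Before $s_0$ they are bounded because they grow at bounded rates.

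Part (ii) now follows from (7) and Hoffman's bound for polyhedra, $\operatorname{dist}(w,\mathcal W)\le CG(w)$. ∎

## 6. State space collapse and the diffusion limit.

**Assumption 6.1.** Consider networks indexed by $r\in\mathbb N$, which start empty and differ only in their arrivals. The increments of $E^r$ are uniformly bounded. Their means satisfy $r(\lambda^r-\lambda)\to\gamma$, and their covariances converge to $\Sigma$. The limiting rates satisfy $\nu>0$, $\rho\in\Lambda$ and $\mathcal W\ne\{0\}$.

Let $\mathcal E$ be the linear span of $\mathcal W$, and let $\Pi$ be the orthogonal projection onto $\mathcal E$. Let $\mathbf n_i\in\mathcal E$ be the inward unit normals to the facets of $\mathcal W$. Put
$$M=B\vec R\operatorname{diag}(\nu)B^{\mathsf T}.$$
Write $P_l$ for the set of classes taken by a packet that starts in class $l$. Then
$$x\cdot Mx=\frac12\sum_l\lambda_l\Big[\Big(\sum_{k\in P_l}x_{n(k)}\Big)^2+\sum_{k\in P_l}x_{n(k)}^2\Big]>0\qquad\text{for }x\ne0. \tag{8}$$
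So $\Pi M$ is invertible on $\mathcal E$, and we may define $\Xi=(\Pi M|_{\mathcal E})^{-1}\Pi$. Let $\xi$ be the image under $\Xi B\vec R$ of a Brownian motion with drift $\gamma$ and covariance $\Sigma$.

Write $\hat Q^r(t)=Q^r(r^2t)/r$, and scale other processes in the same way.

**Theorem 6.2** (Heavy traffic limit). *Under Assumption 6.1 and OCF, the following hold.*

(i) *For each $T$, $\sup_{t\le T}\Delta(\hat Q^r(t),\hat W^r(t))\to0$ in probability.*

(ii) *Suppose $\xi$ has nonsingular covariance on $\mathcal E$. Then $\hat W^r$ converges in distribution to the semimartingale reflecting Brownian motion in $\mathcal W$ that starts at $0$, is driven by $\xi$, and has direction of reflection $\Xi\mathbf n_i$ on facet $i$.*

We use the following results of Kang and Williams [15, Sections 4 and 5], specialized to a polyhedral cone with normals $\mathbf n_i$ and constant directions $\mathbf d_i$. Suppose that every principal submatrix of $(\mathbf n_i\cdot\mathbf d_j)$, and its transpose, maps some positive vector to a positive vector. Consider paths $Z=\zeta+\sum_i\mathbf d_iY_i$ in the cone, all starting from zero. Suppose that $Y_i$ is nondecreasing, has jumps at most $\delta$, and increases only when $Z$ is within $\delta$ of facet $i$.

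(a) The oscillation inequality, together with scaling, gives $\sup_{[0,T]}|Z|\le C(\sup_{[0,T]}|\zeta|+\delta)$.

(b) Take a sequence of such processes, with $\delta\to0$ in probability on bounded intervals. Suppose that, up to a vanishing error, $\zeta$ is a convergent linear drift plus a martingale with uniformly bounded second moments at each time, in a filtration to which $Z$ and $Y$ are adapted. If $\zeta$ converges to a nondegenerate Brownian motion, then $Z$ converges to the corresponding reflecting Brownian motion. The limit is unique in law by Dai and Williams [10].

*Proof of Theorem 6.2.* We suppress $r$. Write $\Delta(\tau)=\Delta(Q(\tau),W(\tau))$ and $z(\tau)=\max\{\|X(\tau)\|,r\}$.

*Multiplicative collapse.* By Hoeffding's inequality and a union bound, with probability tending to $1$,
$$|E(\tau+s)-E(\tau)-\lambda^rs|\le\max(s,r)^{2/3}\qquad\text{for all }\tau\le r^2T,\ s\ge0.$$
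We claim that, uniformly on these events,
$$\max_{\tau\le r^2T}\Delta(\tau)=o\Big(\max_{\tau\le r^2T}z(\tau)\Big). \tag{9}$$
Fix $t^*>0$, and take any sequence of such sample paths and times $\tau_r\le r^2T$. By passing to subsequences, it is enough to treat two cases.

If $\tau_r\le t^*r$, apply Lemma 4.2 from time $0$ with scale $r$. The limit has size zero, so it vanishes by Theorem 5.1(i) and scaling. Thus $\Delta(\tau_r)=o(r)$.

Otherwise, let $\tau_r'$ be the last slot with $\tau_r'+t^*z(\tau_r')\le\tau_r$. Since $z$ increases by at most $C$ in a slot, $(\tau_r-\tau'_r)/z(\tau_r')\to t^*$. Apply Lemma 4.2 from time $\tau_r'$ with scale $z(\tau_r')$. Theorem 5.1(ii) applies to both $w(t^*-)$ and $w(t^*+)$, so
$$\limsup_r\ \Delta(\tau_r)/z(\tau_r')\le Ce^{-ct^*}.$$
As $t^*$ is arbitrary, (9) follows.

*The reflection terms.* Let $\pi(s)$ be the schedule in slot $s$, and let $y(s)\ge0$ be the vector of wasted service. Counting packets gives
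$$B\vec RQ(\tau)=B\vec R(E(\tau)-\lambda\tau)+\sum_{s<\tau}\big(\rho-\pi(s)+y(s)\big).$$
Let $Z(\tau)$ be a point of $\mathcal W$ nearest to $W(\tau)$. The left side is then $MZ(\tau)+O(\Delta(\tau))$.

The vectors $\rho-\pi$ for $\pi\in\mathcal S$, and the coordinate vectors, are all nonnegative on $\mathcal W$. So the projection under $\Pi$ of each is a nonnegative combination of the $\mathbf n_i$. Fix one combination for each of these finitely many vectors. Applying $\Xi$, we obtain
$$Z(\tau)=\Xi B\vec R(E(\tau)-\lambda\tau)+\sum_i\Xi\mathbf n_i\,Y_i(\tau)+O(\Delta(\tau)), \tag{10}$$
where each $Y_i$ is nondecreasing with bounded increments.

The policy ensures $(\rho-\pi(s))\cdot W(s)\le0$, so $(\rho-\pi(s))\cdot Z(s)\le C\Delta(s)$. If $y_n(s)>0$, then queue $n$ holds fewer than $S^{\max}$ packets, so $Z_n(s)\le C(1+\Delta(s))$. Hence $Y_i$ increases in slot $s$ only if $\mathbf n_i\cdot Z(s)\le C(1+\Delta(s))$. By Hoffman's bound and (10), $\hat Z$ is then within
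$$\delta=C\Big(1+\max_{\tau\le r^2T}\Delta(\tau)\Big)\Big/r$$
of facet $i$, at both ends of the slot.

*Conclusion.* If $x\ge0$ is nonzero, then $\sum_ix_i\mathbf n_i\ne0$, because $\mathcal W$ has interior in $\mathcal E$. By (8), $\sum_{i,j}x_ix_j\,\mathbf n_i\cdot\Xi\mathbf n_j>0$. The minimax theorem now gives the matrix condition needed for (a) and (b).

By (a) and (10),
$$\max_{\tau\le r^2T}\|X(\tau)\|/r\le C\max_{\tau\le r^2T}|E(\tau)-\lambda\tau|/r+C\delta.$$
The first term on the right is tight, by Donsker's theorem. By (9), the second can be absorbed into the left side, up to a vanishing term. So the left side is tight and $\delta\to0$ in probability. This proves (i). Part (ii) follows from (10) and (b). ∎

## 7. Queue-size weights.

We now turn to plain MW-$\alpha$. The notation of Sections 4–6 is no longer used.

A counter machine has finitely many states and counters. A step either increments a counter, or tests a counter and decrements it if it is positive. There is a fixed counter machine $U$, with terminal states *yes* and *no*, that has the following property [20, 21]. Start it with $m$ in its first counter and the other counters at zero. Let $\mathcal Y$ and $\mathcal N$ be the sets of $m$ for which it ends in *yes* and in *no*. Then no decidable set contains $\mathcal Y$ and avoids $\mathcal N$.

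**Theorem 7.1** (Undecidability). *Fix a rational $\alpha>0$. From $m$ one can compute a subcritical station network with independent Poisson arrivals of rational rates. Its routes have at most two hops, and its number of stations does not depend on $m$. Under plain MW-$\alpha$:*

(i) *if $m\in\mathcal Y$, the network is stable;*

(ii) *if $m\in\mathcal N$, then $\liminf_\tau|Q(\tau)|/\tau>0$ with positive probability, from every initial state.*

*Consequently no algorithm decides whether such a network is positive recurrent, or whether it is transient.*

### 7.1. Circuits.

The fluid model of our network will collapse onto the following system.

**Definition 7.2** (Circuit). A circuit is a finite set of units $i$, with weights $a_{ij}\ge0$ and rates $\eta_i,\beta_i>0$. A solution is a nonnegative, locally absolutely continuous path $y=(x_i,h_i)_i$ with the following properties. Call $x_i$ the *output* of unit $i$, $V_i=x_i+h_i$ its *content*, and $f_i=\sum_ja_{ij}x_j$ its *input*. Then
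$$\dot V_i\ge-\dot f_i-\eta_i,\quad\text{with equality if }V_i>0, \tag{11}$$
$$\dot x_i\le\beta_i,\quad\text{with equality if }h_i>0. \tag{12}$$

**Proposition 7.3.** *From $m$ one can compute a circuit with rational parameters, and with a number of units independent of $m$, that has the following properties.*

(i) *If $m\in\mathcal Y$, every solution vanishes from time $C|y(0)|$ on.*

(ii) *If $m\in\mathcal N$, there is a state $y^*$ such that no solution $y$ starting at $y^*$ ever vanishes. Moreover, suppose that solutions $y^j$ on $[t_1,\infty)$ converge locally uniformly to such a $y$. Then there is a $t_2$ such that, for all large $j$, $y^j$ meets $\{sy^*:s\ge2\}$ before time $t_2$.*

The proof is in the Appendix.

### 7.2. From circuits to networks.

Write $\alpha=p/p'$ with $p,p'\in\mathbb N$. Let $w=M^{p'}$ and $g=M^p=w^\alpha$, where $M$ is a common multiple of the denominators of the $a_{ij}$. Take $M$ so large that $g\ge2\sum_ia_{ij}$ for all $j$. Put $K=gw$, and define $\mu_i$ by
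$$g\mu_i=2\eta_i+\beta_i+g+2\sum_ja_{ij}\beta_j. \tag{13}$$
Multiplying all the $\eta_i$ and $\beta_i$ by a common factor only rescales time in the circuit. So we may assume that the $\mu_i$ are integers.

Each unit $i$ becomes a station with the following queues.

- There are $K$ *entry queues*, each with arrival rate $\beta_i/K$ and service amount $g\mu_i$.
- There is one *exit queue*, with exogenous arrival rate $1$ and service amount $\mu_i$.

Exactly $2wa_{ij}$ of the entry queues at station $j$ are routed to the exit queue at station $i$. All other served packets leave. By (13), the nominal utilization of station $i$ is $1-2\eta_i/(g\mu_i)$. So the network is subcritical.

A *network fluid solution* is a nonnegative path $q(t)=q(0)+\lambda t-(I-R^{\mathsf T})d(t)$ obeying these rules. The rate $\dot d_n$ is the service amount of queue $n$ times a nonnegative fraction. The fractions at a station sum to at most $1$, with equality if the station is nonempty. A queue whose weight is below the maximum at its station has fraction $0$.

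These solutions are uniformly Lipschitz, and they are closed under locally uniform limits. As in Lemma 4.2, or [23, Theorem 4.3], every limit of scaled sample paths whose scaled arrivals converge to $\lambda t$ is such a solution. Combined with a Chernoff bound for the arrivals, this gives the following statement.

(A) Fix $t_2$, $\varepsilon$ and $C_1$. If $|Q(0)|\le C_1r$, then with probability at least $1-Ce^{-cr}$ the path $Q(r\cdot)/r$ is within $\varepsilon$ of some network fluid solution on $[0,t_2]$. Here $C$ and $c$ may depend on $t_2$, $\varepsilon$ and $C_1$.

For a circuit state $y$, let $\Theta y$ be the network state with $x_i/K$ in each entry queue of station $i$, and $(x_i+2h_i)/g$ in its exit queue.

**Lemma 7.4** (Collapse onto the circuit). *From time $C|q(0)|$ on, every network fluid solution equals $\Theta y$ for a circuit solution $y$. If $q(0)$ is the image of a circuit state, this holds from time $0$.*

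*Proof.* While the entry queues at station $i$ are unequal, the shortest ones are not served. So their spread never increases.

Suppose they are unequal throughout $[0,t]$. Then each is at least $\beta_is/K$ at every time $s\le t$. The station is therefore always busy, and no entry queue is served more than its initial content. The exit queue receives at most $C|q(0)|$ plus $t$ times its nominal rate, and that rate is below $\mu_i$. Hence $t\le C|q(0)|$.

Now suppose the entry queues are equal at every station. Let $x_i$ be their total at station $i$, let $q_{i0}$ be the exit queue, and put $h_i=(gq_{i0}-x_i)/2$. An entry queue has weight $g\mu_i(x_i/K)^\alpha=\mu_i(x_i/g)^\alpha$, and the exit queue has weight $\mu_iq_{i0}^\alpha$.

If $h_i<0$, only entry queues are served, and $\dot h_i\ge g/2$. So $h_i\ge0$ from time $C|q(0)|$ on. If $h_i>0$, no entry queue is served, which gives (12).

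Finally, if $s_i$ is the sum of the fractions at station $i$, then
$$2\dot V_i=\dot x_i+g\dot q_{i0}=\beta_i+g+2\sum_ja_{ij}(\beta_j-\dot x_j)-g\mu_is_i.$$
With (13), this gives (11). ∎

### 7.3. Proof of Theorem 7.1.

The chain $Q$ is irreducible. Indeed, it empties if there are no arrivals for long enough, and it can go from the empty state to any state in one slot.

If $m\in\mathcal Y$, then Lemma 7.4 and Proposition 7.3(i) show that every network fluid solution vanishes from time $C|q(0)|$ on. Stability follows as in Theorem 5.2.

Let $m\in\mathcal N$ and put $q^*=\Theta y^*$. We claim that there are $\varepsilon$ and $t_2$ with the following property. Every network fluid solution starting within $2\varepsilon$ of $q^*$ reaches $\{sq^*:s\ge2\}$ by time $t_2$, and has norm at least $2\varepsilon$ until then.

If not, take counterexamples $q^j$ for $\varepsilon=1/j$ and $t_2=j$. A subsequence converges locally uniformly to a solution from $q^*$. By Lemma 7.4 the limit is $\Theta y$, and $q^j=\Theta y^j$ after some fixed time. Proposition 7.3(ii) gives a contradiction.

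Call a state *$r$-good* if it is within $\varepsilon r$ of $rq^*$. By the claim and (A), the following happens with probability at least $1-Ce^{-cr}$ when the chain starts from an $r$-good state. Within $t_2r$ slots it reaches an $r'$-good state with $r'\ge2r$, and $|Q|\ge\varepsilon r$ on the way.

Start from an $r_0$-good state with $\sum_kCe^{-c2^kr_0}<1$. By the strong Markov property, with positive probability all stages succeed, at scales $r_0,r_1,\dots$. During stage $k$ we then have $|Q(\tau)|\ge\varepsilon r_k$ and $\tau\le2t_2r_k$. With irreducibility, this proves (ii).

An algorithm for positive recurrence, or for transience, would separate $\mathcal Y$ from $\mathcal N$. ∎

## Appendix: A circuit that computes

We prove Proposition 7.3. The circuit contains an oscillator, and it performs one step of a computation in each cycle. The cycles grow while the computation runs, and they shrink once it has stopped.

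### A.1. A machine that tolerates any initial state.

Take an alphabet $\{1,\dots,s\}$, one of whose other letters is written $\#$, and let $P=4s+1$. For a letter $a$, define
$$\operatorname{push}_a(x)=\frac{4a-2+x}P,\qquad I_a=\operatorname{push}_a([0,1]),\qquad \hat I_a=\Big[\frac{4a-3}P,\frac{4a}P\Big].$$
The intervals $\hat I_a$ lie in $(0,1)$ and are at least $1/P$ apart. A number $x\in\hat I_a$ represents a stack with top letter $a$, and popping applies the inverse of $\operatorname{push}_a$.

A *configuration* is a vector with one coordinate for the control state and one for each stack. A *cell* is a product of intervals $\hat I_a$, and its *core* is the product of the corresponding $I_a$. A *stack machine* applies a rational affine map on each of certain *active* cells, and it stops everywhere else.

**Lemma A.1.** *From $m$ one can compute a stack machine, with active cells independent of $m$, and a configuration $\zeta^*$, with the following properties.*

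(i) *If $m\in\mathcal Y$, all runs, from all configurations, stop within a common number of steps.*

(ii) *If $m\in\mathcal N$, the run from $\zeta^*$ stays in the cores of active cells, and it eventually applies the constant map with value $\zeta^*$.*

*Proof.* There is a stack for each counter of $U$, a history stack recording the transitions of $U$, a stack of return addresses, and two budget stacks. Write $[u]\in\mathbb Z_+\cup\{\infty\}$ for the number of consecutive 1s at the top of stack $u$.

For either ordering $(u,v)$ of the budget stacks, define a procedure $\mathrm{Run}(u,v)$.

1. Push $\#$ on $v$ and on each counter stack. Push $m$ 1s on the first counter stack, and push the initial state of $U$ on the history.
2. While $[u]>0$: call $\mathrm{Run}(v,u)$; move a 1 from $u$ to $v$; perform and record a step of $U$. If that step reaches *yes*, stop. If it reaches *no*, reset the whole configuration to $\zeta^*$.
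3. While $[v]>0$: undo the last recorded step; move a 1 from $v$ to $u$; call $\mathrm{Run}(v,u)$; check that $[u]>0$.
4. Apply the inverse of the stack operations in line 1, and return.

A failed check or an impossible instruction stops the machine. The stack operations in line 1 form a single affine map, and only this map and its inverse depend on $m$. The control coordinate is always set to a point of some $I_a$. In $\zeta^*$ the control is at line 1, and every stack is the fixed point of $\operatorname{push}_1$.

Suppose $U$ ends after $k$ steps. Consider a call started at line 1 with budget $j=[u]$. Its inner calls have budgets less than $\min(j,k)$. By induction on $j$, within a number of steps that depends only on $k$, either the machine stops or the following happens. If $j<k$, the call returns with all stacks restored. If $j\ge k$, it reaches the last step of $U$.

From $\zeta^*$ the budget is infinite. Every stack is obtained from its initial value by pushes, and no instruction fails. This proves (ii).

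For (i), start from any configuration. A reset leads to a stop in bounded time, so consider the run up to a reset or a stop. Call an activation of the procedure *old* if it is in progress at the start, or is later resumed through the initial stack of return addresses.

Each full pass of line 2 or line 3 makes a new call with budget $[v]$. This call returns only if $[v]<k$. Within either line, $[v]$ changes strictly monotonically. So each old activation lasts a bounded time.

Suppose an old activation is resumed with $[v]=j$. It at once requires $[u]\ge1$, and it preserves $[u]+[v]$. If it returns, then $[v]$ has fallen to $0$, and so $[u]\ge j+1$. Its $u$ is the $v$ of the next old activation. Thus $j$ strictly increases from one old activation to the next.

An activation resumed with $j>k$ cannot return, since it would first make a call with budget at least $k$. So there are at most $k+3$ old activations, which proves (i). ∎

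We next make the machine continuous. Let $\langle t\rangle=\min\{1,[t]^+\}$, taken componentwise. Let $F_c$ be the affine map on active cell $c$, and let $\mathcal O$ be the union of the cores of the active cells. Add a coordinate $l$, and for $\xi=(l,\zeta)\ge0$ define
$$\zeta'=\max_c\min\big\{\langle F_c\zeta\rangle,\ [1-P\operatorname{dist}(\zeta,c)]^+\big\},$$
$$l'=\min\big\{\langle4l-2\rangle,\ \langle2-2P\operatorname{dist}(\zeta,\mathcal O)\rangle\big\}.$$
Put $\Psi(\xi)=(l',\zeta')$ and $\chi(\xi)=[1-4l']^+$. For $0<\gamma\le1/4$ and $\Gamma=1+\gamma$, consider the recursion on $T>0$ and $z\ge0$ given by
$$T^+=\big(\Gamma-2\gamma\chi(z/T)\big)T,\qquad z^+=\Gamma T\,\Psi(z/T). \tag{14}$$

**Lemma A.2.** (i) *If $m\in\mathcal Y$, there is a $k_0$ such that every orbit of (14) has $T^+=(1-\gamma)T$ after its first $k_0$ steps.*

(ii) *If $m\in\mathcal N$, there is a $k_0\ge1$ with the following property. If $z/T$ is close enough to $\xi^*=(1,\zeta^*)$, then $T^+=\Gamma T$ for $k_0$ steps, after which $z/T=\xi^*$.*

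*Proof.* If $\chi=0$, then $l'>0$, so $\zeta$ lies in an active cell $c$. The next value of $z/T$ is then $(l',\langle F_c\zeta\rangle)$. This is a step of the machine, since truncation to $[0,1]$ only alters configurations outside all cells, and leaves them outside.

If $\chi>0$, then $l'<1/4$, and the next value of $l$ is below $1/2$. From then on $l'=0$ and $\chi=1$. So (i) follows from Lemma A.1(i).

In (ii), a nearby orbit visits the same cells as the run from $\zeta^*$, with $l'=1$, until the reset. ∎

The map $(z,T)\mapsto(T\Psi(z/T),T\chi(z/T))$ is built from linear combinations, maxima and minima, in a pattern independent of $m$. Store each signed quantity by its positive and negative parts, and use $\max(a,b)=a+[b-a]^+$. This writes the map as a composition of layers
$$v\mapsto[M_rv]^+,\qquad r=1,\dots,D.$$
The matrices $M_r$ are rational, and neither their sizes nor $D$ depends on $m$. We may assume $D\ge5$.

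### A.2. The circuit.

Put $\kappa_i=\eta_i+\beta_i$. By (11) and (12), $\dot h_i\ge-\dot f_i-\kappa_i$, with equality if $h_i>0$. So $V_i$ and $h_i$ are one-dimensional reflections. Omitting the index $i$, for $t\ge t_1$ we have
$$V(t)=\max\Big\{V(t_1)+f(t_1)-f(t)-\eta(t-t_1),\ \max_{t_1\le s\le t}\big[f(s)-f(t)-\eta(t-s)\big]\Big\}. \tag{15}$$
The same formula holds for $h$, with $\kappa$ in place of $\eta$. The first term can be dropped if the unit is empty at $t_1$, or if $t-t_1\ge(V(t_1)+f(t_1))/\eta$.

Since $\dot h_i=0$ almost everywhere on $\{h_i=0\}$, we also have
$$-\eta_i-\sum_ja_{ij}\beta_j\le\dot x_i\le\beta_i. \tag{16}$$
In particular, solutions are uniformly Lipschitz.

Set $J=D+\frac12$ and $\delta=1/(32(D+2))$. The circuit has three parts.

*The clock* consists of units $0$ and $*$, with $\beta_0=\beta_*=1$ and
$$f_0=\frac2{J+1}\,x_*,\quad \eta_0=\frac{J-1}{J+1},\qquad f_*=\Gamma J(J+1)\,x_0+e,\quad \eta_*=J.$$
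The brake signal $e$ is defined below.

*The delay line* consists of units $r=1,\dots,D+1$, with $f_r=2x_{r-1}$ and $\eta_r=\beta_r=1$.

*The gates* are arranged in layers $r=0,\dots,D+1$. A gate in layer $r$ has input $f=\eta x_r+g$, where $\eta$ is its own rate. We call $g$ its *data input*.

- Layer $0$ has one gate for each coordinate of $z$, whose data input is the output of the corresponding memory gate. It has one more gate, with $g=x_0$. All of these are *main* gates.
- Layer $r\in\{1,\dots,D\}$ has two gates for each row $\omega$ of $M_r$. Let $v$ be the vector of outputs of the main gates in layer $r-1$. The *auxiliary* gate has $g=[-\omega]^+\cdot v$. The *main* gate has $g=[\omega]^+\cdot v+x_{\rm aux}$, where $x_{\rm aux}$ is the output of the auxiliary gate.
- Layer $D+1$ has one *memory* gate for each coordinate of $\Psi$. Its data input is $\Gamma$ times the output of the corresponding main gate in layer $D$.

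The signal $e$ is $2\gamma J(J+1)$ times the output of the main gate in layer $D$ that corresponds to $\chi$.

Choose $A\ge2$ such that the data weights into each gate sum to at most $A$, and all nonzero data weights are at least $1/A$. This can be done uniformly in $\Gamma\in[1,2]$.

Give the memory gates level $0$, and give layer $0$ level $1$. For $1\le r\le D$, give the auxiliary and main gates of layer $r$ levels $2r$ and $2r+1$. A gate of level $j$ has rates
$$\beta=16(27A)^j,\qquad \eta=\bar\beta\,(27A)^{j+1},\qquad\text{where }\bar\beta=16(27A)^{2D+1}.$$
By (16), every gate has $|\dot x|\le3\eta$. Consequently
$$|\dot g|\le\eta/9\qquad\text{for every gate other than a memory gate.} \tag{17}$$
Finally, let $\gamma=\delta/(6J(J+1)\bar\eta)$, where $\bar\eta$ is the largest rate $\eta$ of a gate. Then $|\dot e|\le\delta$ along every solution, and $\gamma\le\delta/2$.

### A.3. The clock.

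A time $p$ is a *peak of height $T$* if $x_0(p)=T>0$ and $h_0(p)=x_*(p)=h_*(p)=0$.

**Lemma A.3.** (i) *From time $|y(0)|$ on, $h_0h_*=0$. From any such time, the clock reaches a peak or zero within $C$ times its current norm.*

(ii) *After a peak $p$ of height $T$, the next peak is at $p^+=p+(J+1)T^+$. Its height satisfies*
$$T^+=\Gamma T+\frac{e(p)-e(p+JT^+)}{J(J+1)},\qquad |T^+/T-1|\le\delta. \tag{18}$$
*In between, $x_0$ falls with slope $-1$ to zero, stays there, and rises with slope $1$ from time $p+JT^+$.*

*Proof.* Write $a=2/(J+1)$ and $a'=\Gamma J(J+1)$. If $h_0$ and $h_*$ are both positive, then $\dot x_0=\dot x_*=1$, and both $h_0$ and $h_*$ fall at rate at least $2$. So their minimum reaches zero and stays there. After that, a nonzero clock is in one of three modes.

(M1) $h_*>0$. Then $\dot x_*=1$. If $x_0>0$, then $\dot x_0=-a-\eta_0=-1$ and $\dot h_*>0$. If $x_0=0$, then $\dot h_*\le-J$.

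(M2) $h_0>0$. Then $\dot x_0=1$. If $x_*>0$, then $\dot x_*=-a'-\dot e-J$ and $\dot h_0>0$. If $x_*=0$, then $\dot h_0=-\kappa_0$.

(M3) $h_0=h_*=0$. Note that $a(J-\delta)>\eta_0$ and $a'\eta_0>J+\delta$. If only one of $x_0,x_*$ were positive, its fall would violate (11) at the other unit. So at almost every such time both are positive, and (11) gives
$$\dot x_0=-\frac{a(J+\dot e)-\eta_0}{aa'-1}\le-c,\qquad \dot x_*=-\frac{a'\eta_0-J-\dot e}{aa'-1}\le-c.$$

We claim that mode (M1) begins immediately after a peak. While $x_0>0$, a positive $h_*$ cannot return to zero. So the alternative is that $h_*=0$ on an initial interval. On that interval $x_*$ falls whenever it is positive, so it stays at zero. Then $h_0$ stays at zero for the same reason. This contradicts (M3).

Mode (M1) ends at a time $p+G>p+T$, with $x_*=G$ and the other three coordinates zero. Integrating $\dot h_*$ gives
$$(J+1)G=a'T+e(p)-e(p+G).$$
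By the same argument with the two units exchanged, (M2) begins immediately. It ends at a peak after a further time $T^+=aG/\kappa_0=G/J$. This gives the identity in (18). Hence $|T^+-\Gamma T|\le\delta T^+/(J+1)$, which gives the bound.

From a general state, (M1) and (M2) lead to a peak in the same way. Mode (M3) either gives way to one of them or leads to zero. Each stage takes at most $C$ times the norm. ∎

For a peak $p$ of height $T$, write $t_p(r)=p+rT$. By (18),
$$t_{p^+}(r)\ge t_p(r+J)\qquad\text{for }-2\le r\le D+2. \tag{19}$$
The *$r$th tent* of $p$ is the function $[T-|t-t_p(r)|]^+$. If $x_{r-1}$ is a sum of well-separated $(r-1)$th tents, then the sum of the $r$th tents, with $h_r=0$, satisfies (11) and (12) for unit $r$.

The *window* of layer $r$ is $[t_p(r),t_p(r+1)]$, and its *extended window* is $[t_p(r),t_p(r+\frac98)]$. When $x_r$ is a sum of tents, its slope is $-1$ in the windows and nonnegative elsewhere. By (17), a nonempty gate other than a memory gate then satisfies
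$$\dot V\le\eta/9\ \text{ in its windows},\qquad \dot V\le-8\eta/9\ \text{ elsewhere}. \tag{20}$$

### A.4. One cycle.

Call a peak of height $T$ *regular* if the following hold at that time.

- All units are empty, except unit $0$, unit $D+1$ and the memory gates.
- $h_{D+1}=0$ and $x_{D+1}\le5T/8$.
- Each memory gate has $x\le32T$ and $V\le3\bar\beta T$.

Call it *exact* if, in addition, each memory gate has $h=0$.

**Lemma A.4.** *If $p$ is regular, then $p^+$ is exact and $x_{D+1}(p^+)=(D+2)T-(J+1)T^+$. If $p$ is exact, then the heights and the vectors of memory outputs at $p$ and $p^+$ satisfy (14).*

*Proof.* Shift and rescale so that $p=0$ and $T=1$. Then $|p^+-(D+\frac32)|\le\frac1{32}$.

Formula (15) determines a unit from its input and its initial state. So on $[0,p^+]$, each $x_r$ with $r\ge1$ is the $r$th tent of $p$, except that $x_{D+1}$ has the extra term $[x_{D+1}(0)-t]^+$. By (20), the gates of layer $r\le D$ are empty outside $(r,r+\frac98)$.

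*Clearing the memory.* A memory gate has $g=0$ on $[0,D]$. Its content does not increase, and after time $\frac58$ it falls at rate $\eta\ge24\bar\beta$. So the gate is empty on $[\frac34,D]$, and before that its output is at most $48$.

Let $z$ be the vector of the maxima of the memory outputs over $[0,1]$. If $p$ is exact, these maxima are attained at time $0$.

*How a gate settles.* A gate in a layer $r\le D$ is nonempty for a time at most $\frac98$, so it has $x\le3\beta$. The memory gates satisfy the same bound on $[0,D]$. Hence every gate in a layer $r\le D$ has $g\le\beta/8$ in its window.

In a window, the slope of $\eta x_r$ cancels $\eta$. For a gate that is empty at time $r$, and for $t$ in its window, (15) becomes
$$V(t)=\max_{[r,t]}g-g(t),\qquad h(t)=\max_{r\le s\le t}\big[g(s)-g(t)-\beta(t-s)\big].$$
So if $g\le\beta/8$ in the window and $g$ is constant on $[t-\frac18,t]$, then
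$$h(t)=0,\qquad x(t)=\max_{[r,t]}g-g(t). \tag{21}$$
By (21), the gates of layer $0$ that read the memory hold $z$ at time $1$, with $h=0$. The remaining gate of that layer has $g=1-t$, so it holds $1$, also with $h=0$.

*Computing.* Let $1\le r\le D$. Suppose that at time $r$ the main gates of layer $r-1$ hold a vector $v$, with $h=0$. After that time their $h$ stays zero. By (20), their outputs fall at rate at least $A\bar\beta$ while positive, and vanish by time $r+\frac18$.

Fix a row $\omega$ of $M_r$, and put $v^\pm=[\pm\omega]^+\cdot v$. The auxiliary output never exceeds $v^-$ in the window. By (21), it equals $v^-$ on $[r+\frac14,r+1]$.

The data input of the main gate has two terms. The first starts at $v^+$ and falls at rate at least $\bar\beta$ while positive. The second starts at $0$ and rises at rate at most $\bar\beta$. So the maximum of their sum is $\max(v^+,v^-)$. By (21), on $[r+\frac38,r+1]$ the main gate has $h=0$ and output
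$$\max(v^+,v^-)-v^-=[\omega\cdot v]^+.$$

By induction, layer $D$ holds $(\Psi(z),\chi(z))$ on $[D+\frac38,D+1]$. This interval contains $JT^+$, and $e(0)=0$. So (18) gives $T^+=\Gamma-2\gamma\chi(z)$.

*Writing the memory.* On $[D,D+1]$ a memory gate has $g\le3\bar\beta$, so $V\le3\bar\beta$ by (15). From time $D+\frac38$ its data input is constant, so it is empty again at time $D+1$.

Its data input then falls from the relevant coordinate of $\Gamma\Psi(z)$, which is at most $2=\beta/8$. It reaches zero by time $D+\frac98$. By (21), at time $p^+$ the memory holds $\Gamma\Psi(z)$, with $h=0$.

At that time the other gates and the units $1,\dots,D$ are empty. Also $x_{D+1}(p^+)=D+2-p^+\le5T^+/8$. ∎

### A.5. Arbitrary initial states.

Say that something holds at *late* times if it holds after time $C|y(0)|$, for a suitable $C$.

**Lemma A.5.** *At late times, each $x_r$ is a sum of $r$th tents and $h_r=0$ for $r\ge1$. Also, the gates of layers $r\le D$ are empty outside the interiors of their extended windows. Every late peak is exact.*

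*Proof.* *The clock.* By Lemma A.3, the clock is at a peak or at zero at some time $t_0\le C|y(0)|$. We consider only peaks from $t_0$ on.

Suppose the clock is nonzero at a time $t>t_0$. If it has no zero in $[t_0,t]$, then $t_0$ is a peak. Otherwise apply Lemma A.3(i) just after the last such zero, to find a peak between that zero and $t$. Successive peaks can accumulate only at a zero of the clock. Hence $t\in(p,p^+]$ for some peak $p$.

So after $t_0$, the output $x_0$ is the sum of the $0$th tents, and every later peak has a predecessor. Since $p^+\le C(p+|y(0)|)$, a late peak has a late predecessor.

*The delay line.* Inequality (19) remains true with any later peak $p'$ in place of $p^+$. For iterated successors of $p$ this follows by induction. For any other $p'$, the predecessor of $p'$ comes after all those successors, and so $t_{p'}(-2)\ge t_p(3J)$.

The tents are therefore well separated, and their sums solve the equations of the delay line. By (15) and induction on $r$, the delay line agrees with this solution at late times.

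*Layers $r\le D$.* Let $t$ be late and not interior to an extended window of layer $r$. Every window that meets $[s,t)$ is followed, inside $[s,t]$, by an interval one eighth as long that lies outside all windows. By (17), the bracket in (15) is therefore nonpositive. So the gate is empty at $t$.

*The memory.* It follows that, at late times, the data input of a memory gate is nonzero only in the extended windows of layer $D$. In such a window, belonging to a peak $p'$ of height $T'$, it is at most $\frac94\bar\beta T'$.

Take $t=t_p(D)$, where $p$ is a late peak of height $T$. The bracket in (15) is at most
$$g(s)-\eta\int_s^t(\dot x_{D+1}+1),$$
and the integrand is nonnegative. If $g(s)>0$, then $s$ lies in an extended window of an earlier peak $p'$. The interval $[s,t]$ then contains $[t_{p'}(D+2),t_{p'}(D+3)]$, on which $x_{D+1}=0$. So the bracket is nonpositive in all cases, and the memory is empty at $t_p(D)$.

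At $p^+$, each memory gate therefore has $x\le16(p^+-t_p(D))\le32T^+$ and $V\le\frac94\bar\beta T\le3\bar\beta T^+$. The other conditions for regularity follow from the preceding steps. So late peaks are regular, and Lemma A.4 shows that late peaks are exact. ∎

### A.6. Proof of Proposition 7.3.

(i) By Lemmas A.4 and A.5, the peaks that follow a late peak of height $T$ obey (14). By Lemma A.2(i), their heights sum to at most $CT$. So they accumulate within time $CT$, at a zero of the clock. With Lemma A.3(i), this shows that from any late time the clock reaches zero within $C$ times its current norm.

It then stays at zero. Otherwise there would be an excursion from zero, and the same bound applied just after its start would give a contradiction.

All tents and extended windows of a peak end before its second successor. So by Lemma A.5, the delay line and the layers $r\le D$ are empty from time $C|y(0)|$ on. The memory gates then have zero input, and they empty within a further time $C|y(0)|$.

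(ii) Let $y^*$ be the state at an exact peak with height $1$, memory outputs $\xi^*$, and $x_{D+1}=(D+2)/\Gamma-(J+1)$. By Lemmas A.2(ii) and A.4, any solution $y$ from $y^*$ equals $\Gamma^{ik_0}y^*$ after $ik_0$ cycles, for every $i$. Its clock never vanishes.

Now let $y^j\to y$ on $[t_1,\infty)$. The states $y^j(t_1)$ are bounded, so Lemma A.5 applies to all the $y^j$ after a common time. Choose a later time $p$ with $y(p)=sy^*$ and $s\ge4$.

Near $p$, the output $x_0$ of $y$ is a tent. So the output $x_0^j$ has a positive local maximum at a time $p_j\to p$. For large $j$ this is an exact peak, and $y^j(p_j)\to sy^*$. Lemmas A.2(ii) and A.4 then show that, $k_0$ cycles later, $y^j$ is exactly $s_jy^*$ with $s_j\ge2$. These cycles take a bounded time. ∎
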